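# Narrow escape through a tube: uniform error bounds, higher order terms, and the escape time distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusing particle leaves a three-dimensional domain through a narrow tube, in which its diffusivity may differ from that in the bulk. Richardson, Ling, and Lawley recently found the leading order mean escape time by formal matched asymptotics. We prove their formula with an error bound of optimal order that is uniform in the tube length, both diffusivities, and the interpretation of the multiplicative noise. We then prove a three-term expansion with vanishing absolute error, which shows how the curvature and global shape of the domain affect the escape time. Finally, we determine the distribution of the escape time. A one-dimensional law approximates it uniformly in the tube length and diffusivities if and only if the noise parameter satisfies $\alpha\ge1/2$. The threshold is thus the Stratonovich interpretation.

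## 1. Introduction

A particle with diffusivity $D$ in a three-dimensional domain of volume $V$ needs a mean time of about $V/(4Da)$ to find a circular hole of small radius $a$ in the reflecting wall [1]. The corrections to this narrow escape time are well understood. The second term is a multiple of $\log(1/a)$ set by the mean curvature at the hole [2], and the third involves the Neumann Green's function. This expansion was derived for a sphere in [3], proved for elliptical holes in general domains in [4], and recently extended by matched asymptotics to partially reactive patches [5].

Less is known if the particle must cross a tube of length $L$, as in a dendritic spine or a dividing yeast nucleus. Berezhkovskii, Barzykin, and Zitserman [6] posited a model in which a well-mixed bulk exchanges particles with a one-dimensional tube. Lee, Li, and Wang [7] replaced the tube by a Robin boundary condition on a flat patch and found the leading terms

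$$\mathbb E[\tau]\approx\frac{VL}{\pi a^2D}+\frac{8}{3\pi^2}\frac{V}{aD}\tag{1.1}$$

for the mean of the escape time $\tau$.

Richardson, Ling, and Lawley [8] treated the three-dimensional problem itself. They allowed diffusivity $D_0$ in the bulk and $D_1$ in the tube, with noise parameter $\alpha\in[0,1]$ ($\alpha=0$ is Itô, $1/2$ is Stratonovich, and $1$ is isothermal). Set

$$\delta=L/a,\qquad \sigma=(D_0/D_1)^\alpha,\qquad \rho=\sigma\delta .$$

Their formal analysis gives

$$\mathbb E[\tau]\sim\frac{V}{2\pi aD_0\,C(\delta,\sigma)}+\frac{L^2}{2D_1}\quad\text{as }a\to0,\tag{1.2}$$

where $C$ is the capacitance of a pit of depth $\delta$. They also proposed a heuristic sigmoid approximation of $C$. More recently, Carillo [9] proved the first term of (1.1) for a tube of fixed length, constant diffusivity, and a quasi-stationary initial distribution.

These works leave three questions open. How accurate is (1.2) if $L$, $D_0$, and $D_1$ vary arbitrarily with $a$? What are the next terms? What is the distribution of $\tau$?

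We answer these questions as follows, measuring length so that the bulk without the tube has unit volume. First, Theorem 3.4 shows that the two sides of (1.2) differ by at most

$$K\,\frac{V}{D_0}\log\frac1a ,$$

where $K$ does not depend on $L$, $D_0$, $D_1$, or $\alpha$. The cross-section may be any Lipschitz domain. For a disk, we also prove that the sigmoid approximation is always within $4.5\%$ of $C$.

Second, for a smooth cross-section and a starting point $\mathbf x$ in the bulk, Theorem 3.5 gives

$$\mathbb E_{\mathbf x}[\tau]=\frac{L^2}{2D_1}+\frac{V}{D_0}\Big[\frac{1}{2\pi aC}+\frac{H}{4\pi}\log\frac{e}{4a}+R_\Omega+M-G(\mathbf x)+O(a^\gamma)\Big]\tag{1.3}$$

for every $0<\gamma<\frac2\pi\arcsin\frac{\sigma}{1+\sigma}$. Here $H$ is the mean curvature where the tube is attached, $G$ is the Neumann Green's function, $R_\Omega$ is its regular part, and $M$ is an integral of the inner solution. The expansion is uniform for $\delta$ and $\sigma$ bounded away from zero. It therefore covers both the fixed aspect ratio of [8] and the fixed length of [7, 9].

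Third, Theorem 4.1 compares the law of $\tau$ with that of the one-dimensional model of [6], with corrected coefficients. If $\alpha\ge1/2$ and the particle starts uniformly in the bulk, then the distribution functions differ by $O(a^2\log(1/a))$, uniformly in $L$, $D_0$, and $D_1$. For every $\alpha<1/2$, there are parameters for which the difference does not vanish. For all $\alpha$, the escape time is asymptotically exponential if and only if $L^2/D_1\ll\mathbb E[\tau]$.

Section 2 studies the inner problem, section 3 the mean escape time, and section 4 its distribution. Section 5 relates the results to earlier work, and the Appendix proves three technical lemmas.

Throughout, $K$ and $c$ denote positive constants that may depend on the fixed shapes of the bulk and the cross-section. They never depend on $a$, $L$, $D_0$, $D_1$, or $\alpha$. A quadratic form written with two arguments means the associated bilinear form.

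## 2. Inner problem

### 2.1. PDE

Write $\mathbf x=(x,y)\in\mathbb R\times\mathbb R^2$, and let $\Gamma\subset\{|y|<1\}$ be a connected Lipschitz domain. The *pit* is $(-\delta,0)\times\Gamma$ and its *rim* is $\{0\}\times\partial\Gamma$.

The inner solution $u$ of [8] has finite energy and is harmonic in the pit and in $\{x>0\}$. It equals $1$ at the bottom of the pit, vanishes at infinity, and satisfies reflecting conditions on the rest of the boundary. At the top of the pit,

$$u(0^-,y)=u(0^+,y),\qquad \partial_xu(0^-,y)=\sigma\,\partial_xu(0^+,y),\qquad y\in\Gamma.\tag{2.1}$$

The capacitance is defined by $u\sim C/|\mathbf x|$ as $|\mathbf x|\to\infty$.

### 2.2. Variational formula

Following Rayleigh's treatment of the open end of a pipe [10], we take the flux through $\Gamma$ as the unknown. Let $\mathcal X$ be the dual of $H^{1/2}(\Gamma)$, that is, the elements of $H^{-1/2}(\mathbb R^2)$ supported in $\overline\Gamma$. Let

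$$\mathcal A=\{g\in\mathcal X:\langle g,1\rangle=1\},$$

and let $f_{\rm u}=1/|\Gamma|$ be the uniform flux. For $g\in\mathcal X$, define

$$U_g(\mathbf x)=\frac1{2\pi}\int\frac{g(y')\,dy'}{|\mathbf x-(0,y')|},\qquad I(g)=\int_{x>0}|\nabla U_g|^2=\frac1{4\pi^2}\int\frac{|\hat g(\xi)|^2}{|\xi|}\,d\xi .$$

Then $I^{1/2}$ is an equivalent norm on $\mathcal X$. The function $U_g$ is even in $x$, is harmonic off $\{0\}\times\overline\Gamma$, and satisfies

$$\int_{x>0}\nabla U_g\cdot\nabla\varphi=\langle g,\varphi(0,\cdot)\rangle,\qquad\varphi\in H^1(\mathbb R^3).\tag{2.2}$$

Let $\phi_k$, $k\ge0$, be orthonormal Neumann eigenfunctions of $\Gamma$, with eigenvalues $0=\nu_0^2<\nu_1^2\le\cdots$. Put $g_k=\langle g,\phi_k\rangle$ and

$$Q(g)=\sum_{k\ge1}\frac{\tanh(\nu_k\delta)}{\nu_k}\,g_k^2 .$$

Since $H^{1/2}(\Gamma)$ interpolates between $L^2(\Gamma)$ and $H^1(\Gamma)$, we have $Q\le KI$. Define

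$$r=\min_{g\in\mathcal A}\,[I(g)+\sigma Q(g)],\tag{2.3}$$

and let $f$ be the minimizer.

**Proposition 2.1.** *For all $\delta,\sigma>0$,*

$$\frac1{2\pi C}=\frac{\rho}{|\Gamma|}+r .\tag{2.4}$$

*Proof.* The Euler–Lagrange equation is

$$U_f(0,\cdot)+\sigma\sum_{k\ge1}\frac{\tanh(\nu_k\delta)}{\nu_k}f_k\phi_k=r\quad\text{on }\Gamma,$$

where the constant is identified by pairing with $f$. Set $W=U_f$ for $x>0$, and

$$W=r-\sigma\sum_{k\ge1}\frac{\sinh(\nu_k(x+\delta))}{\nu_k\cosh(\nu_k\delta)}f_k\phi_k(y)\quad\text{in the pit}.\tag{2.5}$$

The two traces of $W$ on $\Gamma$ agree. Also $\partial_xW(0^+,\cdot)=-f$ and $\partial_xW(0^-,\cdot)=-\sigma(f-f_{\rm u})$. Hence $W-\sigma\min(x,0)/|\Gamma|$ satisfies (2.1). This function equals $r+\rho/|\Gamma|$ at the bottom and behaves like $1/(2\pi|\mathbf x|)$ at infinity. It is therefore $(r+\rho/|\Gamma|)u$, which gives (2.4). ∎

Since $Q(f_{\rm u})=0$, we have $I(f)\le r\le I(f_{\rm u})\le K$. Taylor expansion of the kernel then gives, with $U_*=1/(2\pi|\mathbf x|)$,

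$$|\nabla^n(U_f-U_*)|\le K|\mathbf x|^{-2-n},\qquad|\mathbf x|\ge2,\quad n=0,1,2.\tag{2.6}$$

### 2.3. Sigmoid approximation

The electrostatic capacitance $C_0$ of $\Gamma$ satisfies $1/(2\pi C_0)=\min_{\mathcal A}I$. The sigmoid approximation of [8] is

$$\frac1{2\pi C_{\rm sig}}=\frac\rho{|\Gamma|}+\frac1{2\pi C_0}.$$

**Proposition 2.2.** *For all $\delta,\sigma>0$,*

$$\frac1{2\pi C_0}\le r\le I(f_{\rm u})-\frac{c}{1+\min(\rho,\sigma)} .\tag{2.7}$$

*If $\Gamma$ is the unit disk, then $1\le C_{\rm sig}/C<1.045$.*

*Proof.* The lower bound holds because $Q\ge0$. For the upper bound, note that for $y\in\Gamma$ and $b\in\mathbb R^2$,

$$b\cdot\nabla_yU_{f_{\rm u}}(0,y)=-\frac1{2\pi|\Gamma|}\int_{\partial\Gamma}\frac{b\cdot n(y')}{|y-y'|}\,ds(y').$$

This is unbounded near a boundary point around which $b\cdot n\ge c$. So $U_{f_{\rm u}}$ is not constant on $\Gamma$, and we can fix $g\in C_c^\infty(\Gamma)$ with zero integral and $I(f_{\rm u},g)\neq0$. For this $g$ we have $\sigma Q(g)\le K\min(\rho,\sigma)$. Minimizing over the trial fluxes $f_{\rm u}+tg$, $t\in\mathbb R$, gives (2.7).

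For the disk, $1/(2\pi C_{\rm sig})=1/4+\rho/\pi$. Since $\tanh s\le s$, (2.4) implies

$$\frac1{2\pi C}\le I(g)+\rho\|g\|_{L^2}^2,\qquad g\in\mathcal A\cap L^2 .$$

Take $g=\frac5{6\pi}(1-|y|^2)^{-1/6}$. Then $\|g\|_{L^2}^2=\frac{25}{24\pi}$ and $\hat g=(\tfrac56)!\,(2/|\xi|)^{5/6}J_{5/6}(|\xi|)$, with factorials defined by the gamma function. The Weber–Schafheitlin integral [11, §13.41] yields

$$I(g)=\frac{[(5/6)!]^2\,(2/3)!}{2\sqrt\pi\,[(1/3)!]^2\,(7/6)!}<0.2612 .$$

Both $4I(g)$ and $25/24$ are less than $1.045$. ∎

For a disk with $\sigma=1$, the bounds $1/4\le r\le I(f_{\rm u})=8/(3\pi^2)$ are Rayleigh's [10]. Their analogue for partially reactive patches is in [12], and an error of about $4\%$ was found numerically for a reactive disk in [13].

### 2.4. Behavior near the rim

The gradient of $U_f$ can be singular at the rim, and this controls the errors in section 3. We need two estimates, both proved in the Appendix. The first holds for all parameter values.

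**Lemma 2.3.** *For $0<t\le1/2$, we have $\int_{|x|<t}|\nabla U_f|^2\le Kt\log(1/t)$.*

The second involves the exponent

$$\lambda(\sigma)=\frac12+\frac1\pi\arcsin\frac{\sigma}{1+\sigma}\in(\tfrac12,1).$$

**Lemma 2.4.** *Suppose $\partial\Gamma$ is smooth, $\delta\ge\delta_0>0$, $\sigma\ge\sigma_0>0$, and $0<\theta<\lambda(\sigma_0)$. At points off the rim with $y\notin\Gamma$ and $|\mathbf x|\le3$,*

$$|\nabla^nU_f(\mathbf x)|\le K\,\mathrm{dist}(\mathbf x,\mathrm{rim})^{\theta-n},\qquad n=1,2,$$

*where $K$ may also depend on $\delta_0$, $\sigma_0$, and $\theta$.*

## 3. Narrow escape through a tube

### 3.1. Constructing the domain

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with $|\Omega|=1$ and $0\in\partial\Omega$. Choose coordinates so that $\Omega$ is given by $x>h(y)$ in a box $\mathcal B=\{|x|<s_0,\ |y|<s_0\}$, where $|\nabla h|\le1/4$ and

$$h(y)=q(y)+O(|y|^3),\qquad q(y)=\tfrac12(\kappa_1y_1^2+\kappa_2y_2^2),\qquad H=\tfrac12(\kappa_1+\kappa_2).$$

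The *bulk* $\Omega_0$ agrees with $\Omega$ outside $\mathcal B$. Inside $\mathcal B$, it is the interior of $\{x>h(y)1_{y\notin a\Gamma}\}$. The *tube* $\Omega_1=(-L,0)\times a\Gamma$ communicates with the bulk only through the *mouth* $S=\{0\}\times a\Gamma$.

If $h\ge0$, for instance if $\Omega$ is convex, this is the domain of [8]. If $h<0$ somewhere, then part of the tube wall touches the bulk, and we take it to reflect on both sides.

We always assume $a\le a_0$, where $a_0$ is small and depends only on $\Omega$ and $\Gamma$. The symmetric difference $Y=\Omega\triangle\Omega_0$ has volume $O(a^4)$, so $V=|\Omega_0|=1+O(a^4)$. A bar denotes the average over $\Omega_0$, and $\|\cdot\|$ is the norm of $L^2(\Omega_0)$.

**Lemma 3.1.** *Every $\varphi\in H^1(\Omega_0)$ with $\bar\varphi=0$ has an extension satisfying $\|\varphi\|_{H^1(\mathbb R^3)}\le K\|\nabla\varphi\|$.*

The proof is in the Appendix. The lemma implies that the Neumann Laplacian on $\Omega_0$ has discrete spectrum and a spectral gap of at least $c$.

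The Green's function of $\Omega$ with source at $0$ is $G=U_*+z_*$, where

$$\Delta z_*=1\ \text{in }\Omega,\qquad\partial_nz_*=j_*:=-\partial_nU_*\ \text{on }\partial\Omega,\qquad\int_\Omega G=0 .$$

Near the origin,

$$j_*\,dS=\frac{y\cdot\nabla h-h}{2\pi|\mathbf x|^3}\,dy=\Big(\frac{q(y)}{2\pi|y|^3}+O(1)\Big)dy.\tag{3.1}$$

Thus $j_*\in L^s(\partial\Omega)$ for all $s<2$, and elliptic regularity gives $z_*\in W^{1,s}(\Omega)$ for all $s<3$. We fix a compactly supported extension of $z_*$ to $\mathbb R^3$ with the same regularity.

### 3.2. Diffusion process and an exact formula

As in [8], the particle has generator $D_i\Delta$ in $\Omega_i$, with the interface conditions (2.1) on $S$. It is absorbed at time $\tau$ at the end $x=-L$ of the tube, and it reflects from all other walls. All boundary value problems are understood in the weak sense.

For $g\in\mathcal X$, put $g^a(y)=a^{-2}g(y/a)$. Let $N_g\in H^1(\Omega_0)$ be the mean zero solution of

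$$\int_{\Omega_0}\nabla N_g\cdot\nabla\varphi=\langle g^a,\varphi\rangle-\langle g,1\rangle\bar\varphi,\qquad\varphi\in H^1(\Omega_0),\tag{3.2}$$

and set $I_a(g)=\|\nabla N_g\|^2$. Then

$$I_a(g)\le KI(g)/a,\qquad\text{and}\qquad I(g)\le2aI_a(g)\ \text{ if }\langle g,1\rangle=0 .\tag{3.3}$$

For the first bound, take $\varphi=N_g$ and use (2.2) and Lemma 3.1. For the second, take $\varphi=U_{g^a}$, whose energy in $\mathbb R^3$ is $2I(g)/a$.

Let $Z=(0,a)\times a\Gamma$, and let $\varphi_Z$ be the average of $\varphi$ over $Z$. The trace and Poincaré inequalities give, after scaling,

$$|\langle g^a,\varphi-\varphi_Z\rangle|\le K(I(g)/a)^{1/2}\|\nabla\varphi\|_{L^2(Z)}.\tag{3.4}$$

The counterpart of (2.3) in the actual domain is

$$\mathcal R=\min_{g\in\mathcal A}J(g),\qquad J(g)=I_a(g)+\sigma Q(g)/a .$$

By (3.3), there is a unique minimizer $F$.

**Proposition 3.2.** *For $\mathbf x\in\Omega_0$,*

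$$\mathbb E_{\mathbf x}[\tau]=\frac{L^2}{2D_1}+\frac V{D_0}\Big[\frac{\rho}{a|\Gamma|}+\mathcal R-N_F(\mathbf x)\Big].\tag{3.5}$$

*Proof.* The mean $v(\mathbf x)=\mathbb E_{\mathbf x}[\tau]$ solves $D_i\Delta v=-1$ in $\Omega_i$. Write $\partial_xv(0^+,\cdot)=(V/D_0)g^a$ on $S$. Integrating over the bulk shows that $g\in\mathcal A$, and so $v=\bar v-(V/D_0)N_g$ in $\Omega_0$. Separation of variables in the tube gives

$$v(0^-,ay)=\frac{L^2}{2D_1}+\frac V{aD_0}\Big[\frac\rho{|\Gamma|}+\sigma\sum_{k\ge1}\frac{\tanh(\nu_k\delta)}{\nu_k}g_k\phi_k(y)\Big].$$

Equate the two traces and pair with any $g'\in\mathcal X$. The result is

$$J(g,g')=\Big[\frac{D_0}V\Big(\bar v-\frac{L^2}{2D_1}\Big)-\frac\rho{a|\Gamma|}\Big]\langle g',1\rangle .$$

This is the Euler–Lagrange equation of $J$ on $\mathcal A$. Hence $g=F$ and the bracket equals $\mathcal R$. ∎

From now on, starting points $\mathbf x$ lie in a fixed compact subset of $\Omega$, on which $K$ and $a_0$ may depend.

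**Lemma 3.3.** *If $g\in\mathcal A$ and $I(g)\le K$, then $\|N_g\|\le K$ and $N_g(\mathbf x)=G(\mathbf x)+O(a)$.*

*Proof.* Extend $N=N_g$ so that $\|N\|_{H^1(\mathbb R^3)}\le Ka^{-1/2}$. Since $H^1\subset L^6$, we have $\|N\|_{L^2(Y)}\le Ka^{5/6}$ and $\int_\Omega N=O(a^2)$.

Given $\psi\in L^2(\Omega)$, let $\Psi$ be the mean zero Neumann solution of $-\Delta\Psi=\psi-\int_\Omega\psi$ in $\Omega$. Extend $\Psi$ to $\mathbb R^3$ by Stein's operator [14, Ch. VI]. Testing this equation with $N$, and (3.2) with $\Psi$, and then using (3.4), we get

$$\int_\Omega N\psi=\Psi_Z+O\big(a^{-1/2}\|\nabla\Psi\|_{L^2(Y\cup Z)}+a^2\|\psi\|_{L^2(\Omega)}\big).$$

Since $H^2\subset L^\infty\cap W^{1,6}$, the right side is at most $K\|\psi\|_{L^2(\Omega)}$ in absolute value. This proves the first claim.

Now let $\psi$ be a smooth radial bump of unit mass and fixed radius, centered at $\mathbf x$. Then $\nabla\Psi$ is bounded, so the right side equals $\Psi(0)+O(a)=\int G\psi+O(a)$. On the support of $\psi$ we have $\Delta(N-G)=1/V-1=O(a^4)$. The mean value property gives the second claim. ∎

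### 3.3. A uniform error bound

**Theorem 3.4.** *For all $a\le a_0$, all $L,D_0,D_1>0$, and all $\alpha\in[0,1]$,*

$$\Big|\mathbb E_{\mathbf x}[\tau]-\frac{V}{2\pi aD_0C}-\frac{L^2}{2D_1}\Big|\le K\frac V{D_0}\log\frac1a .$$

*In particular, the relative error of (1.2) is $O(a\log(1/a))$, uniformly in these parameters.*

*Proof.* We use the inner minimizer $f$ as a trial flux. Define

$$U=U_{f^a}=a^{-1}U_f(\cdot/a),\qquad z=N_f-U,\qquad\Theta=1_{x>0}-1_{\Omega_0},\qquad\mathcal D=\int\Theta|\nabla U|^2 .$$

By (2.2) and (3.2), every $\varphi\in H^1(\mathbb R^3)$ satisfies

$$\int_{\Omega_0}\nabla z\cdot\nabla\varphi=\mu(\varphi)-\bar\varphi,\qquad\mu(\varphi):=\int\Theta\,\nabla U\cdot\nabla\varphi.\tag{3.6}$$

Expanding $\|\nabla(N_f-U)\|^2$ and using (3.2) with $\varphi=U$ gives

$$J(f)=r/a+\mathcal D-2\bar U+\|\nabla z\|^2.\tag{3.7}$$

Next let $g=f-F$, so that $\langle g,1\rangle=0$. The two Euler–Lagrange equations give $J(F,g)=0$ and $I(f,g)+\sigma Q(f,g)=0$. Therefore

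$$J(f)-\mathcal R=J(g)=J(f,g)=\langle g^a,z\rangle .$$

By (3.3) and (3.4), the last expression is at most $KJ(g)^{1/2}\|\nabla z\|_{L^2(Z)}$. Hence

$$0\le J(f)-\mathcal R=J(f-F)\le K\|\nabla z\|^2_{L^2(Z)}.\tag{3.8}$$

Inside $\mathcal B$, the function $\Theta$ is supported in $|x|\le K|y|^2$. Apply Lemma 2.3 with $t=Ka$ to the part of this set with $|y|\le2a$. On the rest of the support, use $|\nabla U|\le K|\mathbf x|^{-2}$. This gives

$$\int|\Theta|\,|\nabla U|^2\le K\log(1/a).$$

So $|\mathcal D|\le K\log(1/a)$. Testing (3.6) with the extension of $z-\bar z$ shows that $\|\nabla z\|^2\le K\log(1/a)$ as well. Moreover, (2.6) and $I(f)\le K$ give $\bar U=\int_\Omega U_*+O(a)$.

Now (3.7), (3.8), and (3.3) imply

$$|\mathcal R-r/a|\le K\log(1/a),\qquad I(f-F)\le Ka\log(1/a).\tag{3.9}$$

In particular, Lemma 3.3 applies to $F$. The theorem follows from (3.5), (2.4), and $r\ge c$. ∎

### 3.4. Three-term expansion

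Define the regular part of $G$, normalized as in [5], and a constant determined by the inner solution:

$$R_\Omega=\lim_{t\downarrow0}\Big[G(t,0)-\frac1{2\pi t}+\frac H{4\pi}\log(2t)\Big],$$

$$M=\lim_{s\to\infty}\Big[\int_{|y|<s,\ y\notin\Gamma}q(y)\,|\nabla U_f(0,y)|^2\,dy-\frac H{4\pi}\log s\Big].\tag{3.10}$$

The first limit is shown to exist in Step 4 below. In (3.10) we have $U_f=u/(2\pi C)$, so no second inner problem needs to be solved.

Under the hypotheses of Lemma 2.4, the integral in (3.10) converges at the rim because $\lambda>1/2$. The angular mean of $q/|y|^2$ is $H/2$. Hence (2.6) shows that the limit exists, is approached at rate $O(1/s)$, and satisfies $|M|\le K$.

**Theorem 3.5.** *Suppose $\partial\Gamma$ is smooth. Fix $\delta_0,\sigma_0>0$ and*

$$0<\gamma<\frac2\pi\arcsin\frac{\sigma_0}{1+\sigma_0}.$$

*Then (1.3) holds as $a\to0$, uniformly for $\delta\ge\delta_0$ and $\sigma\ge\sigma_0$. In particular, the order $\log(1/a)$ in Theorem 3.4 is optimal if $H\ne0$.*

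*Proof.* Put $\beta=(1+\gamma)/2$ and fix $\theta\in(\beta,\lambda(\sigma_0))$. Constants may now depend on $\delta_0$, $\sigma_0$, and $\gamma$. We evaluate the terms in (3.7) and (3.8).

*Step 1: the flux of $U$ through the walls.* The divergence theorem gives

$$\mu(\varphi)=\int_{\partial\Omega_0\setminus S}j\varphi\,dS,\qquad j=-\partial_nU .$$

Here we used that $\partial_xU(0,y)=0$ off the mouth. The rim contributes nothing, since by Lemma 2.4 a cutoff at distance $t$ from it produces an error $O(t^\theta)$.

Let $\mu_1$ be the part of $j\,dS$ in $\mathcal B\cap\{|y|\le2a\}$. It is carried by the graph of $h$ and by the vertical wall that joins this graph to the rim. We estimate it in the inner variable $\mathbf x/a$. In that variable the graph has height and slope $O(a)$, and the wall has height $O(a)$. With $d=\mathrm{dist}(y,\partial\Gamma)$, Lemma 2.4 and $\partial_xU_f(0,y)=0$ bound the density of $\mu_1$ by

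$$Kd^{\theta-1}\min(1,a/d)\le Ka^\beta d^{\theta-\beta-1}\quad\text{on the graph},$$

$$K|x|^{\theta-1}\le Ka^\beta|x|^{\theta-\beta-1}\quad\text{on the wall}.$$

The two weights multiplying $a^\beta$ have bounded Coulomb energy. Indeed, after integrating along the rim, this reduces to

$$\int_0^1\!\!\int_0^1(tt')^{\theta-\beta-1}\log\frac2{|t-t'|}\,dt\,dt'<\infty .$$

The Coulomb energy of a measure is a constant times its squared dual norm with respect to $\|\nabla\varphi\|_{L^2(\mathbb R^3)}$. Scaling back, we obtain

$$|\mu_1(\varphi)|\le Ka^{\beta-1/2}\|\nabla\varphi\|_{L^2(\mathbb R^3)}=Ka^{\gamma/2}\|\nabla\varphi\|_{L^2(\mathbb R^3)}.\tag{3.11}$$

Write $\mu-\mu_1=(j_*+j_1)\,dS$ on $\partial\Omega$. By (3.1), (2.6), and the evenness of $U-U_*$ in $x$, we have $|j_1|\le K\min(|\mathbf x|^{-1},a|\mathbf x|^{-2})$. Hence, for each fixed $s\in(1,2)$,

$$\|j_1\|_{L^s(\partial\Omega)}\le Ka^{2/s-1}.\tag{3.12}$$

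*Step 2: the energy of $z$.* Let $\mathcal L(\varphi)=\int_{\Omega_0}\nabla(z-z_*)\cdot\nabla\varphi$. Subtracting the weak equation for $z_*$ from (3.6) gives

$$\mathcal L(\varphi)=\mu_1(\varphi)+\int_{\partial\Omega}j_1\varphi+\int(1_\Omega-1_{\Omega_0})\nabla z_*\cdot\nabla\varphi+\Big(\int_\Omega\varphi-\bar\varphi\Big).$$

The last term is $O(a^2\|\varphi\|_{L^2(\mathbb R^3)})$. Since $z_*\in W^{1,s}$ for all $s<3$, and $\gamma<1$, the Hölder and Sobolev inequalities give

$$\|\nabla z_*\|_{L^2(|\mathbf x|<4a)}+a^{-1}\|z_*\|_{L^2(|\mathbf x|<4a)}\le Ka^{\gamma/2}.\tag{3.13}$$

Combine (3.11), (3.13), and (3.12) with $s=4/3$, using the trace embedding $H^1\subset L^4(\partial\Omega)$. This yields $|\mathcal L(\varphi)|\le Ka^{\gamma/2}\|\varphi\|_{H^1(\mathbb R^3)}$. By Lemma 3.1,

$$\|\nabla(z-z_*)\|^2\le Ka^\gamma .$$

For $\varphi=z_*$ we have the better bound $|\mathcal L(z_*)|\le Ka^\gamma$. For the first term, cut $z_*$ off at scale $a$ and use (3.11) with (3.13). For the second, use (3.12) with $s=1/\beta$, noting that the trace of $z_*$ lies in every $L^p$ with $p<\infty$. For the third, use (3.13).

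Consequently,

$$\|\nabla z\|^2=\|\nabla z_*\|^2+2\mathcal L(z_*)+\|\nabla(z-z_*)\|^2=\int_\Omega|\nabla z_*|^2+O(a^\gamma).\tag{3.14}$$

The same estimates give $\|\nabla z\|^2_{L^2(Z)}\le Ka^\gamma$. By (3.8), $\mathcal R=J(f)+O(a^\gamma)$.

*Step 3: the term $\mathcal D$.* Outside $\mathcal B$, replacing $U$ by $U_*$ changes $\mathcal D$ by $O(a)$. The contribution of $\mathcal B$ is

$$\int_{|y|<s_0,\ y\notin a\Gamma}\big(q|\nabla U(0,y)|^2+\Xi[U]\big)\,dy,\qquad\Xi[U]:=\int_0^{h(y)}|\nabla U|^2dx-q|\nabla U(0,y)|^2 .$$

By scaling, the first term integrates to $M+\frac H{4\pi}\log(s_0/a)+O(a)$. By Lemma 2.4, the integral of $|\Xi[U]|$ over the part with $|y|\le2a$ is at most

$$K\int_0^3t^{2\theta-2}\big(a+\min(1,a/t)\big)\,dt\le Ka^{2\theta-1}\le Ka^\gamma .$$

We also have $|\Xi[U_*]|\le K/|y|$, and (2.6) gives $|\Xi[U]-\Xi[U_*]|\le Ka/|y|^2$ for $|y|\ge2a$. Therefore

$$\mathcal D=\frac H{4\pi}\log\frac1a+M+A_\Omega+O(a^\gamma),\tag{3.15}$$

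where

$$\begin{aligned}A_\Omega&=\int_{\mathcal B^c}(1_{x>0}-1_\Omega)|\nabla U_*|^2+\int_{|y|<s_0}\Xi[U_*]\,dy+\frac H{4\pi}\log s_0\\&=\lim_{t\downarrow0}\Big[\int_{|\mathbf x|>t}(1_{x>0}-1_\Omega)|\nabla U_*|^2-\frac H{4\pi}\log\frac1t\Big].\end{aligned}$$

Inserting (3.14) and (3.15) into (3.7) gives

$$\mathcal R=\frac ra+\frac H{4\pi}\log\frac1a+M+c_\Omega+O(a^\gamma),\qquad c_\Omega=A_\Omega+\int_\Omega\big(|\nabla z_*|^2-2U_*\big).\tag{3.16}$$

*Step 4: identifying $c_\Omega$.* For small $t>0$, let $\mathbf x_t=(t,0)$ and

$$U^{(t)}=\frac1{4\pi|\mathbf x-\mathbf x_t|}+\frac1{4\pi|\mathbf x+\mathbf x_t|}.$$

Green's formula gives

$$z_*(\mathbf x_t)=\int_{\partial\Omega}U^{(t)}j_*-\int_{\partial\Omega}z_*\,\partial_nU^{(t)}-\int_\Omega U^{(t)} .$$

Since $U^{(t)}$ is even in $x$, we have $|\partial_nU^{(t)}|\le K/|\mathbf x|$ on $\partial\Omega$. As $t\to0$, the last two terms therefore converge to

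$$\int_{\partial\Omega}z_*j_*-\int_\Omega U_*=\int_\Omega\big(|\nabla z_*|^2-2U_*\big).$$

For the first term, use (3.1) and $\int_0^\infty[(1+s^2)^{-1/2}-s^{-1}1_{s>1}]\,ds=\log2$ to get

$$\int_{\partial\Omega}U^{(t)}j_*=\int_{\partial\Omega\cap\{|\mathbf x|>t\}}U_*j_*+\frac H{4\pi}\log2+o(1).$$

The surface $\Omega\cap\{|\mathbf x|=t\}$ has area $2\pi t^2-\pi Ht^3+O(t^4)$. Integration by parts thus gives

$$\int_{|\mathbf x|>t}(1_{x>0}-1_\Omega)|\nabla U_*|^2=\int_{\partial\Omega\cap\{|\mathbf x|>t\}}U_*j_*+\frac H{4\pi}+O(t).$$

Altogether, $z_*(\mathbf x_t)=c_\Omega+\frac H{4\pi}(\log(2/t)-1)+o(1)$. Hence $R_\Omega$ exists and

$$c_\Omega=R_\Omega+\frac H{4\pi}\log\frac e4 .$$

Substituting (3.16) into (3.5), and using (2.4) and Lemma 3.3, proves (1.3). ∎

## 4. Escape time distribution

### 4.1. A one-dimensional law

In this section $\Gamma$ is Lipschitz and the particle starts uniformly in $\Omega_0$. By (3.5), its mean escape time is exactly $T=T_A+T_B+T_C$, where

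$$T_A=\frac{V\mathcal R}{D_0},\qquad T_B=\frac{V\rho}{a|\Gamma|D_0},\qquad T_C=\frac{L^2}{2D_1}.$$

By (2.7) and (3.9), $T_A$ is comparable to $1/(aD_0)$.

Let $\hat\tau$ have Laplace transform

$$\mathbb E[e^{-p\hat\tau}]=\frac1{(1+pT_A)\cosh\zeta+pT_B\,\zeta^{-1}\sinh\zeta},\qquad\zeta=\sqrt{2pT_C}.\tag{4.1}$$

We check below that this defines a probability law. The model of [6] corresponds to (4.1) for a disk, with $\alpha=1$ and with $T_A$ replaced by $V/(4aD_0)$. Set

$$d_{\rm K}=\sup_{t\ge0}|\mathbb P(\tau\le t)-\mathbb P(\hat\tau\le t)|.$$

**Theorem 4.1.** *Let $a\le a_0$.*

1. *For all parameter values,*
$$d_{\rm K}\le K\varepsilon\log(2+1/\varepsilon),\qquad\varepsilon=a^2+\frac{T_AT_C}{(1+\delta^2)T^2}.$$
2. *If $\alpha\ge1/2$, then $d_{\rm K}\le Ka^2\log(1/a)$ for all $L$, $D_0$, and $D_1$. The same bound holds for every $\alpha$ if $D_0/D_1\le1/a$.*
3. *Fix $\alpha<1/2$, and take $D_0/D_1=a^{-3/(1-2\alpha)}$ and $\rho=1$. Then $\liminf_{a\to0}d_{\rm K}>0$.*
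4. *Along any sequence of parameters with $a\to0$, the ratio $\tau/T$ converges in law to a unit exponential if and only if $T_C/T\to0$.*
5. *Starting from $\mathbf x$ instead of the uniform distribution changes the law of $\tau$ by at most $Ka\log(1/a)$ in total variation.*

### 4.2. The exact Laplace transform

Let $\chi_l$, $l\ge1$, be the nonconstant orthonormal Neumann eigenfunctions of $\Omega_0$, with eigenvalues $\Lambda_l$. For $p\ge0$, define

$$J_p(g)=\sum_{l\ge1}\frac{\langle g^a,\chi_l\rangle^2}{\Lambda_l+p/D_0}+\frac{2\sigma}{a\delta}\sum_{k\ge1,\,n\ge0}\frac{g_k^2}{\nu_k^2+(n+\frac12)^2\pi^2/\delta^2+pa^2/D_1}.$$

Recall the expansion

$$\frac{\tanh s}s=\sum_{n\ge0}\frac2{s^2+(n+\frac12)^2\pi^2}.\tag{4.2}$$

It shows that the second sum in $J_p$ is $\sigma Q(g)/a$ with $\nu_k^2$ replaced by $\nu_k^2+pa^2/D_1$. In particular, $J_0=J$.

We may write

$$\frac V{D_0}J_p(g)=\sum_i\frac{\ell_i(g)^2}{1+pt_i},$$

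where the linear functionals $\ell_i$ do not depend on $p$. The relaxation times $t_i$ of the bulk and tube modes are, respectively,

$$\frac1{D_0\Lambda_l}\le\frac K{D_0}\qquad\text{and}\qquad\frac{2T_C}{\nu_k^2\delta^2+(n+\frac12)^2\pi^2}\le\frac{KT_C}{1+\delta^2}.\tag{4.3}$$

**Proposition 4.2.** *The Laplace transform of $\tau$ is (4.1) with $T_A$ replaced by*

$$A(p)=\frac V{D_0}\min_{\mathcal A}J_p=\int\frac{m(dt)}{1+pt}.$$

*Here $m$ is a positive measure on $[0,\sup_it_i]$ with mass $T_A$ and first moment*

$$m_1=\sum_it_i\,\ell_i(F)^2\le K\varepsilon T^2.\tag{4.4}$$

*Proof.* For $p>0$, the function $w(\mathbf x)=\mathbb E_{\mathbf x}[e^{-p\tau}]$ solves $D_i\Delta w=pw$ and equals $1$ at $x=-L$. Integrating over the bulk shows that $-\partial_xw(0^+,\cdot)=(pV\bar w/D_0)g^a$ for some $g\in\mathcal A$.

Expand $w$ in the $\chi_l$ in the bulk and in the $\phi_k$ in the tube. Equating the traces on $S$ and pairing with any $g'\in\mathcal A$ gives

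$$\bar w\Big[1+\frac{pV}{D_0}J_p(g,g')+pT_B\frac{\tanh\zeta}\zeta\Big]=\frac1{\cosh\zeta}.$$

Thus $J_p(g,g')$ does not depend on $g'\in\mathcal A$. So $g$ minimizes $J_p$, which proves the formula for the transform.

To construct $m$, let $X=\{(\ell_i(g))_i:\langle g,1\rangle=0\}$. This subspace of $\ell^2$ is closed by (3.3), and $\xi_0=(\ell_i(F))_i$ is orthogonal to it. Let $\Pi$ be the projection onto $X^\perp$, and let $\mathsf T=\mathrm{diag}(t_i)$. Then

$$A(p)=\min_{\xi\in\xi_0+X}\langle\xi,(1+p\mathsf T)^{-1}\xi\rangle .$$

At the minimum, $\xi'=(1+p\mathsf T)^{-1}\xi$ lies in $X^\perp$, so $(1+p\Pi\mathsf T\Pi)\xi'=\xi_0$. Hence

$$A(p)=\langle\xi_0,(1+p\Pi\mathsf T\Pi)^{-1}\xi_0\rangle .$$

Take $m$ to be the spectral measure of $\Pi\mathsf T\Pi$ at $\xi_0$. Its mass is $|\xi_0|^2=T_A$, and its first moment is $\langle\xi_0,\mathsf T\xi_0\rangle$.

By Lemma 3.3, the bulk modes contribute $V\|N_F\|^2/D_0^2\le Ka^2T_A^2$ to $m_1$. By (4.3), the tube modes contribute at most $KT_AT_C/(1+\delta^2)$. ∎

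### 4.3. Proof of Theorem 4.1

For parts 1–4, choose the time unit so that $T=1$. Write the transforms of $\tau$ and $\hat\tau$ as $\operatorname{sech}\zeta/(1+\psi)$ and $\operatorname{sech}\zeta/(1+\hat\psi)$, where

$$\psi(p)=pA(p)+pT_B\frac{\tanh\zeta}\zeta,\qquad\hat\psi(p)=pT_A+pT_B\frac{\tanh\zeta}\zeta .$$

By (4.2), both are positive mixtures of the functions $p/(1+pt)$ with $t\ge0$. The formulas for the transforms therefore extend to $\operatorname{Re}p\ge0$.

*The law of $\hat\tau$.* The denominator in (4.1) is entire of order $1/2$ and is positive for $p\ge0$. It has no nonreal zeros, because $\cosh\zeta\neq0$ and $\operatorname{Im}\hat\psi\ne0$ off the real axis. By Hadamard's theorem, it equals $\prod_n(1+p/p_n)$ with $0<p_1\le p_2\le\cdots$.

So $\hat\tau$ is a sum of independent exponential variables with rates $p_n$. Expanding at $p=0$ gives $\sum p_n^{-1}=1$ and

$$\sum p_n^{-2}=1-2T_AT_C-\tfrac23T_BT_C-\tfrac13T_C^2\ge1-2T_C+\tfrac53T_C^2\ge\tfrac25 .$$

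Hence $p_1\le5/2$, and the density of $\hat\tau$ is at most $5/2$.

*Part 1.* For $\omega>0$, the real and imaginary parts of $i\omega/(1+i\omega t)$ sum to at least $\omega/(1+\omega t)$. Thus $|1+\psi(i\omega)|\ge(1+\psi(\omega))/\sqrt2$, and likewise for $\hat\psi$.

Put $b=(\omega T_C)^{1/2}$. We claim that

$$1+\hat\psi(\omega)\ge1+\psi(\omega)\ge c\,\frac{1+\omega}{1+b^2}\qquad\text{for }0<\omega\le\frac1{6m_1}.\tag{4.5}$$

One of $T_A$, $T_B$, $T_C$ is at least $1/3$, and each case gives (4.5):

- If $T_A\ge1/3$, then $A(\omega)\ge T_A-m_1\omega\ge1/6$.
- If $T_B\ge1/3$, use $\tanh s/s\ge1/(1+s)$.
- If $T_C\ge1/3$, then $1+b^2\ge(1+\omega)/3$.

At $p=i\omega$ we also have $|\operatorname{sech}\zeta|\le Ke^{-b}$ and $|\psi-\hat\psi|\le m_1\omega^2$. In the range of (4.5), it follows that

$$\big|\mathbb E[e^{-i\omega\tau}]-\mathbb E[e^{-i\omega\hat\tau}]\big|\le K\frac{m_1\omega^2}{(1+\omega)^2}.$$

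Esseen's smoothing inequality [15, §XVI.3] and the density bound now give

$$d_{\rm K}\le K\int_0^{1/(6m_1)}\frac{m_1\omega\,d\omega}{(1+\omega)^2}+Km_1\le Km_1\log(2+1/m_1).$$

The last expression increases with $m_1$, so part 1 follows from (4.4).

*Part 2.* The ratio $T_C/T_A$ is comparable to $a^3\delta^2D_0/D_1$, and $T\ge c(1+\rho)T_A$. Hence

$$\frac{T_AT_C}{(1+\delta^2)T^2}\le K\frac{a^3\delta^2\,D_0/D_1}{(1+\delta^2)(1+\sigma\delta)^2}\le Ka^3\min\Big\{\frac{D_0}{D_1},\Big(\frac{D_0}{D_1}\Big)^{1-2\alpha}\Big\}.$$

The minimum is at most $1$ if $\alpha\ge1/2$, and at most $1/a$ if $D_0/D_1\le1/a$. In both cases $\varepsilon\le Ka^2$.

*Part 3.* With these parameters, $\delta\le1$ and the three times $T_A$, $T_B$, $T_C$ are comparable to $1$. All $t_i$ are bounded by (4.3), so Proposition 4.2 shows that $\tau$ and $\hat\tau$ have bounded third moments. Expanding the transforms at $p=0$ also gives

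$$\mathbb E[\tau^2]-\mathbb E[\hat\tau^2]=2m_1 .$$

Suppose $d_{\rm K}\to0$ along a sequence with $a\to0$. By uniform integrability, $m_1\to0$. Keeping only the tube mode $(k,0)$ in (4.4) gives

$$m_1\ge\frac{4|\Gamma|\,T_BT_C}{(\nu_k^2\delta^2+\pi^2/4)^2}\,F_k^2 .$$

So $F_k\to0$ for every $k\ge1$. By (3.9) and $I(f)\le K$, it follows that $f$ converges weakly to $f_{\rm u}$. Lower semicontinuity gives $\liminf r\ge I(f_{\rm u})$. This contradicts (2.7), since $\rho=1$.

*Part 4.* If $T_C\to0$, then $m_1\to0$ and the transform of $\tau$ converges to $1/(1+p)$. Conversely, this transform is at most $\operatorname{sech}\sqrt{2pT_C}$. If $T_C\ge c$ along a subsequence, then for a large fixed $p$ this bound stays below $1/(2+2p)$. Convergence to the exponential law is then impossible.

*Part 5.* Now choose the time unit so that $D_0=1$, and let $\tau_S$ be the hitting time of the mouth. The function $w_p(\mathbf x)=\mathbb E_{\mathbf x}[e^{-p\tau_S}]$ minimizes $\int_{\Omega_0}(|\nabla w|^2+pw^2)$ subject to $w=1$ on $S$, and the minimum is $p\int_{\Omega_0}w_p$. A cutoff at scale $a$ shows that this minimum is at most $Ka$ for $p\le1$.

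Since $w_p$ is nonnegative and subharmonic, also $w_p(\mathbf x)\le Ka/p$. Taking $p=1/t$ gives $\mathbb P(\tau_S\le t)\le Kat$ for $t\ge1$, from either initial distribution.

Before $\tau_S$, the particle is a reflected Brownian motion in $\Omega_0$. By the spectral gap and interior estimates for the heat equation, that motion started at $\mathbf x$ is within $Ke^{-ct}$ of uniform in total variation at time $t\ge1$. Take $t=K\log(1/a)$ and apply the Markov property. ∎

## 5. Discussion

We proved that the formula (1.2) of [8] holds uniformly in the tube length, the diffusivities, and the noise interpretation. We also found the next two terms and the distribution of the escape time. The proofs compare two minimization problems for the flux through the mouth, one in the inner geometry and one in the actual domain.

Our results delimit the analogy between a tube and a partially reactive patch. For a circular tube of fixed length with $D_0=D_1=D$, we have $\delta\to\infty$ as $a\to0$. Theorem 3.4 and (2.4) then show that the coefficient of $V/(aD)$ is the limiting value of $r$. By (2.7), this is strictly smaller than the Robin value $8/(3\pi^2)$ in (1.1). It is the classical end correction of a flanged pipe, $\pi r\approx0.8217$, which also appears in formal expansions for Helmholtz resonators [16]. The Robin model therefore has an error of order $1/a$, whereas the error in (1.3) vanishes.

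The noise parameter plays two roles beyond the one found in [8]. First, it sets the rim exponent $\lambda(\sigma)$, and with it our error bound in (1.3). Second, it decides whether the tube can always be treated as one-dimensional. By Theorem 4.1, that treatment can fail only if $\delta$ and $\rho$ stay bounded while $T_C$ is comparable to $T_A$. Transverse relaxation in the tube is then as slow as escape itself. These conditions can hold together exactly when $\alpha<1/2$.

Some questions remain. We do not claim that the range of $\gamma$ in Theorem 3.5 is optimal, and we have no closed forms for $r$ or $M$. Theorem 3.5 also excludes the limits $\delta\to0$ and $\sigma\to0$, in which the rim singularity can approach that of an absorbing hole. Theorems 3.4 and 4.1 cover these limits, but the order one term there is open.

## Appendix A. Proofs of the lemmas

Let $\mathcal E(\varphi)=\int_{x>0}|\nabla\varphi|^2+\sigma^{-1}\int_{\rm pit}|\nabla\varphi|^2$. Let $\mathcal V$ consist of the finite energy functions on the half-space joined to the pit that lie in $L^6(x>0)$ and are constant on the bottom. Integration by parts shows that $W\in\mathcal V$ from (2.5) satisfies

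$$\mathcal E(W,\varphi)=\frac1{|\Gamma|}\int_\Gamma\varphi(0,y)\,dy\quad\text{for all }\varphi\in\mathcal V,\qquad\mathcal E(W)=r\le K.\tag{A.1}$$

### A.1. Proof of Lemma 2.3

We first bound $W$ on $\Gamma$. Testing (A.1) with the negative part of $W$ shows that $W\ge0$. Next test with $(W-k)_+$, $k\ge0$, and use the $L^4$ trace inequality of the half-space. With $\Gamma_k=\{y\in\Gamma:W(0,y)>k\}$, this gives

$$|\Gamma_{k'}|\le K(k'-k)^{-4}|\Gamma_k|^3,\qquad k'>k.$$

Stampacchia's lemma [17, Ch. II, Lemma B.1] yields $W\le K$ on $\Gamma$.

We now use Savaré's method of translations [18]. Since $\Gamma$ is Lipschitz, $\mathbb R^2$ is covered by finitely many open sets $O$, each with a cutoff $\chi$ and an open cone of directions, such that:

- $\chi$ is Lipschitz, $0\le\chi\le1$, and $\chi=1$ on a fixed neighborhood of $\overline O$;
- $y\mapsto y+\chi(y)b$ maps $\Gamma$ into itself for all small $b$ in the cone.

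Put $W_b(x,y)=W(x,y+\chi(y)b)$, which belongs to $\mathcal V$. A change of variables and the bound on $W$ give

$$\mathcal E(W_b)\le(1+K|b|)\,\mathcal E(W),\qquad\Big|\int_\Gamma(W_b-W)(0,y)\,dy\Big|\le K|b| .$$

By (A.1),

$$\mathcal E(W_b-W)=\mathcal E(W_b)-\mathcal E(W)-2\mathcal E(W,W_b-W)\le K|b| .$$

Any small vector $b$ is a difference of two vectors in the cone of length at most $K|b|$. Summing over the cover, we find for all small $b\in\mathbb R^2$ that

$$\int_{x>0}|\nabla U_f(x,y+b)-\nabla U_f(x,y)|^2=\frac1{4\pi^2}\int|e^{i\xi\cdot b}-1|^2\frac{|\hat f|^2}{|\xi|}\,d\xi\le K|b| .$$

Taking $b$ of length $1/N$ along each coordinate axis gives $\int_{N\le|\xi|\le2N}|\hat f|^2\le K$ for large $N$. Bounded frequencies are controlled by $I(f)\le K$. A dyadic sum then yields

$$\int_{|x|<t}|\nabla U_f|^2\le K\int|\hat f|^2\min(t,|\xi|^{-1})\,d\xi\le Kt\log(1/t).\qquad∎$$

### A.2. Proof of Lemma 2.4

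First consider a straight rim. The domain is then a wedge with angular coordinate $\vartheta\in(0,3\pi/2)$. The energy has weight $1$ for $\vartheta<\pi$ and weight $1/\sigma$ for $\vartheta>\pi$.

The angular eigenfunctions are multiples of $\cos(\kappa\vartheta)$ on the first part and of $\cos(\kappa(3\pi/2-\vartheta))$ on the second. Matching values and weighted derivatives at $\vartheta=\pi$ gives

$$\sin(\kappa\pi/2)\,\big[\sigma+(1+\sigma)\cos(\kappa\pi)\big]=0 .$$

The least positive root is $\lambda=\lambda(\sigma)<1$.

Separating variables in spherical coordinates about the rim, the homogeneous solutions of locally finite energy have degrees $\kappa+n$, where $\kappa\ge0$ is a root and $n=0,1,\dots$. The least positive degree is thus $\lambda$. Expanding a source-free solution in these modes shows that its energies in balls of radii $s<t$, centered at the same rim point, have ratio at most $(s/t)^{1+2\lambda}$.

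Now straighten the actual rim near one of its points by a smooth change of $y$ whose derivative at that point is an isometry. Let $\Phi(t)$ be the weighted energy of $W$ in the ball of radius $t\le t_0$, where $t_0$ depends only on $\Gamma$ and $\delta_0$. In this ball, the coefficients differ from those of the wedge by a relative error $O(t)$.

Let $W'$ be the source-free wedge solution that agrees with $W$ on the spherical part of the boundary. For test functions supported in the ball, the right side of (A.1) is at most $Kt^{3/2}\|\nabla\varphi\|_{L^2(x>0)}$. Testing with $W-W'$ therefore bounds the energy of this difference by $Kt^2\Phi(t)+Kt^3$. Hence

$$\Phi(s)\le K\big[(s/t)^{1+2\lambda(\sigma_0)}+t^2\big]\Phi(t)+Kt^3,\qquad s\le t\le t_0,$$

with $K$ independent of $\sigma$. The Campanato iteration lemma [19, Ch. III, Lemma 2.1] and (A.1) give $\Phi(s)\le Ks^{1+2\theta}$.

If $y\notin\Gamma$, then $U_f$ is harmonic in the ball about $\mathbf x$ of radius $\mathrm{dist}(\mathbf x,\mathrm{rim})$. Since $U_f$ is even in $x$, its energy there is controlled by $\Phi$ near the rim, and by $I(f)$ elsewhere. Interior derivative estimates finish the proof. ∎

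### A.3. Proof of Lemma 3.1

Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Let $P\subset\Omega_0$ be the domain obtained from $\Omega$ by replacing $h$ with

$$h_1=h+\chi(y/a)\max(-h,0).$$

The domains $P$ are uniformly bi-Lipschitz images of $\Omega$. Subtract from $\varphi$ its mean over $P$. Then $\varphi|_P$ has an extension $\varphi_1$ with $\|\varphi_1\|_{H^1(\mathbb R^3)}\le K\|\nabla\varphi\|$.

It remains to extend $\psi=\varphi-\varphi_1$, which vanishes in $P$. It is supported in the two thin sets

$$\{y\in a\Gamma,\ 0<x\le h(y)\}\qquad\text{and}\qquad\{y\notin a\overline\Gamma,\ h(y)<x\le h_1(y)\}.$$

The second set lies in $\{x\le0,\ |y|\le3a\}$. Both have thickness $O(a^2)$, so $\|\psi\|\le Ka^2\|\partial_x\psi\|$. We extend the two parts separately, working in $\mathcal B$.

Over $a\Gamma$, reflect $\psi$ evenly across $x=0$. The result vanishes where $x>h(y)$. On each surface $x-h(y)=\text{const}$, extend it in $y$ by a compactly supported Stein operator for $\Gamma$, rescaled to $a\Gamma$. The extension still vanishes where $x>h(y)$, and hence on the part of $\Omega_0$ with $y\notin a\Gamma$.

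Over the complement of $a\overline\Gamma$, reflect $\psi$ evenly across $x=h(y)$. The result vanishes where $x>0$. Extend it into $a\Gamma$ in the same way on each plane $x=\text{const}$. This extension vanishes on the part of $\Omega_0$ with $y\in a\Gamma$.

The sum of these two functions extends $\psi$. Stein's operator is bounded on both $L^2$ and $H^1$, so the $H^1$ norm of the sum is at most

$$K\big(\|\nabla\psi\|+a^{-1}\|\psi\|\big)\le K\|\nabla\varphi\|.$$

Finally, the original function had mean zero on $\Omega_0$, so the subtracted constant is at most $K\|\nabla\varphi\|$ in absolute value. We add it back using a fixed cutoff. ∎
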